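\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\qint}[1]{(#1)_q}
\newcommand{\qfact}[1]{(#1)_q!}
\newcommand{\pathalg}{\mathcal{P}}
\newcommand{\msf}[1]{\mathsf{#1}}
\newcommand{\sfn}{\mathsf{n}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\sfc}{\mathsf{c}}

\title{The $q$-derivative and chromatic symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Guay-Paquet's formula, which trades an abelian subpath of a Dyck path for rectangular ones at the level of chromatic symmetric functions. A north step acts on rectangular paths by the same two-term rule by which the $q$-derivative acts on the fractions $t^k/(t;q)_m$. A single induction then produces the expansion and identifies its coefficients as $q$-hit numbers.
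\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

To a graph $G$ with totally ordered vertices, Shareshian--Wachs~\cite{SW} attach a $q$-deformation $X_G$ of Stanley's chromatic symmetric function~\cite{St}. The graphs encoded by Dyck paths $D$ are of special interest, and for these we write $X_D$. They are the subject of the Stanley--Stembridge conjecture on $e$-positivity at $q=1$, now a theorem of Hikita~\cite{Hik}.

A basic tool in their study is the \emph{modular law}~\cite{GP,OS,Lee}. Guay-Paquet encoded it in the $\bC(q)$-algebra $\pathalg$ with noncommuting generators $\sfn$ (north) and $\sfe$ (east) and relations
\begin{align}
\label{eq:mod_e}
(1+q)\,\msf{ene}&=q\,\msf{een}+\msf{nee},\\
\label{eq:mod_n}
(1+q)\,\msf{nen}&=q\,\msf{enn}+\msf{nne}.
\end{align}
The following result comes from his unpublished notes, which we know only through the accounts in~\cite{CMP,NT}. We put $\qint{j}\coloneqq(1-q^j)/(1-q)$ for $j\in\bZ$. The $q$-hit numbers $H_k^{m,n}(\lambda)$ are defined in Section~\ref{sub:hit}, and abelian subpaths in Section~\ref{sub:csf}.

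\begin{theorem}[Guay-Paquet]
\label{th:main}
Let $V$ be an abelian subpath of a Dyck path $UVW$. Suppose that $V$ has $m$ north steps and $n\leq m$ east steps, and let $\lambda\subseteq m\times n$ be its partition. Then
\[
X_{UVW}=\sum_{k=0}^{n}\frac{H_k^{m,n}(\lambda)}{\qint{m}\qint{m-1}\cdots\qint{m-n+1}}\,X_{U\sfe^k\sfn^m\sfe^{n-k}W}.
\]
\end{theorem}

Several proofs are available. Colmenarejo--Morales--Panova~\cite{CMP} treat the case $U=\sfn^n$, $W=\sfe^m$ by means of a series of new $q$-rook identities. Basu--Bhattacharya~\cite{BB} reprove that case in their study of $q$-Whittaker expansions of unicellular LLT functions. Lee--Soh~\cite{LS} write the coefficients as explicit sums over link patterns and check both modular relations on these sums. The proof of Nadeau--Tewari~\cite{NT} maps the graded pieces of $\pathalg$ to the $q$-Klyachko algebra. Besides the modular law, it rests on the PBW theorem for down-up algebras~\cite{BR}, on the squarefree basis of the $q$-Klyachko algebra, and on the identification of connected remixed Eulerian numbers with $q$-hit numbers.

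\subsection{Discussion of results}
The proof given here starts from the definitions and relies on no outside result. We build $V$ one letter at a time, from right to left, and follow both its expansion in $\pathalg$ and the generating function that defines its $q$-hit numbers. The letter $\sfe$ shifts an index on both sides. The effect of the letter $\sfn$ is given by Lemma~\ref{lem:path} on one side and by Lemma~\ref{lem:series} on the other, and the coefficients in the two lemmas are equal. This proves the identity in $\pathalg$ (Theorem~\ref{th:expansion}), with no basis theorem, dimension count or rook identity. The modular law carries it over to $X_D$ in Section~\ref{sec:chromatic}, where we also include a proof of that law.

Neither lemma is new. Lemma~\ref{lem:path} is a relation of Abreu--Nigro~\cite[Proposition 2.4]{AN}, whose paper is the closest to ours in method. They motivate it at $q=1$ through the Weyl algebra, and use it to compute $e$-expansions, in which $q$-hit numbers also occur. Lemma~\ref{lem:series} and the use of the $q$-derivative on hit polynomials go back to Garsia--Remmel~\cite{GR}; see also~\cite[Section 5]{Hag}, and~\cite[Section 6]{Var} for the reading of Ferrers boards as words in operators. Our contribution is to observe that the two recursions coincide, and that this is enough for Theorem~\ref{th:main}.

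\section{The path algebra}
\label{sec:pathalg}

\subsection{Words and partitions}
We identify lattice paths with words in $\sfn$ and $\sfe$. A word has \emph{type $(m,n)$} if it has $m$ letters $\sfn$ and $n$ letters $\sfe$, and $\pathalg_{m,n}$ denotes the span of such words in $\pathalg$. The \emph{partition} $\lambda\subseteq m\times n$ of such a word consists of the cells above the path. In other words, $\lambda_{m+1-i}$ is the number of $\sfe$'s to the left of the $i$th $\sfn$. The \emph{rectangular} word $\sfe^k\sfn^m\sfe^{n-k}$ has partition $(k^m)$.

\subsection{A relation in $\pathalg$}
In the next lemma and in Lemma~\ref{lem:series}, the term with coefficient $\qint{k}$ is omitted when $k=0$.

\begin{lemma}
\label{lem:path}
For $m\geq 1$ and $k\geq 0$, we have in $\pathalg$
\[
\qint{m}\;\sfn\cdot\sfe^k\sfn^{m-1}=\qint{k}\;\sfe^{k-1}\sfn^m\sfe+\bigl(\qint{m}-\qint{k}\bigr)\,\sfe^k\sfn^m.
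\]
\end{lemma}

\begin{proof}
The case $k=0$ is trivial, so let $k\geq1$. In terms of $\sfc\coloneqq\msf{ne}-\msf{en}$, the relations \eqref{eq:mod_e} and \eqref{eq:mod_n} read $\sfc\sfe=q\,\sfe\sfc$ and $\sfn\sfc=q\,\sfc\sfn$. Telescoping gives
\begin{align*}
\sfn\sfe^k-\sfe^k\sfn&=\sum_{i=0}^{k-1}\sfe^{k-1-i}\,\sfc\,\sfe^{i}=\qint{k}\,\sfe^{k-1}\sfc,\\
\sfn^m\sfe-\sfe\sfn^m&=\sum_{i=0}^{m-1}\sfn^{i}\,\sfc\,\sfn^{m-1-i}=\qint{m}\,\sfc\,\sfn^{m-1}.
\end{align*}
Hence $\qint{m}(\sfn\sfe^k-\sfe^k\sfn)\,\sfn^{m-1}=\qint{k}\,\sfe^{k-1}(\sfn^m\sfe-\sfe\sfn^m)$, which is the claim.
\end{proof}

\begin{remark}
This is the derivation of~\cite{AN} written with a commutator, a device familiar from the Dyck path algebra of Carlsson--Mellit~\cite{CM}. The two telescoped identities are due to Huh--Nam--Yoo~\cite[Theorem 3.4]{HNY}. They also drive the staircase expansion in~\cite[Section 3.2]{NT}.
\end{remark}

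\section{The rectangular expansion in $\pathalg$}
\label{sec:expansion}

\subsection{Hit numbers and the $q$-derivative}
\label{sub:hit}
Write $\qfact{m}\coloneqq\qint{1}\cdots\qint{m}$ and $(t;q)_m\coloneqq\prod_{i=0}^{m-1}(1-q^it)$. For $\lambda\subseteq m\times n$ with $m\geq n$, the \emph{$q$-hit numbers} of the square and rectangular boards are defined by
\begin{equation}
\label{eq:hit}
\sum_{j\geq0}t^j\prod_{i=1}^m\qint{j+i-\lambda_{m+1-i}}=\frac{\sum_{k}H_k^m(\lambda)\,t^k}{(t;q)_{m+1}},
\qquad
H_k^{m,n}(\lambda)=\frac{H_k^m(\lambda)}{\qfact{m-n}}.
\end{equation}
These are the polynomials of Garsia--Remmel~\cite{GR}, normalized as in~\cite[Section 3.1.2]{NT}. Their interpretation by rook placements, which we do not use, can be found in~\cite[Section 2]{CMP}.

The \emph{$q$-derivative} is the operator
\[
\partial F(t)\coloneqq\frac{F(t)-F(qt)}{(1-q)\,t},\qquad\text{so that}\qquad\partial\,t^d=\qint{d}\,t^{d-1}\quad(d\in\bZ).
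\]
To each word $w$ we attach a power series $F_w$ by the rules
\[
F_{\varnothing}=\frac1{1-t},\qquad F_{\sfe w}=t\,F_w,\qquad F_{\sfn w}=\partial F_w.
\]

\begin{lemma}
\label{lem:coefficients}
If $w$ has type $(m,n)$ with $m\geq n$ and has partition $\lambda$, then $F_w$ is the series in~\eqref{eq:hit}.
\end{lemma}

\begin{proof}
Each $\sfe$ raises degrees by one and each $\sfn$ lowers them by one. So for $j\geq0$, the term of degree $j$ in $F_w$ is the image of $t^{j+m-n}$, which does occur in $F_\varnothing$ because $m\geq n$. The $i$th $\sfn$ has $i-1$ letters $\sfn$ and $\lambda_{m+1-i}$ letters $\sfe$ to its left. As the final degree is $j$, this letter acts in degree $d=j+i-\lambda_{m+1-i}$, and it contributes the factor $\qint{d}$.
\end{proof}

Here is the counterpart of Lemma~\ref{lem:path}.

\begin{lemma}
\label{lem:series}
For $m\geq1$ and $k\geq0$, we have
\[
\partial\,\frac{t^k}{(t;q)_m}=\frac{\qint{k}\,t^{k-1}+\bigl(\qint{m}-\qint{k}\bigr)\,t^k}{(t;q)_{m+1}}.
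\]
\end{lemma}

\begin{proof}
Since $(t;q)_{m+1}=(1-q^mt)\,(t;q)_m=(1-t)\,(qt;q)_m$, the left-hand side multiplied by $(t;q)_{m+1}$ is
\[
\frac{t^k(1-q^mt)-q^kt^k(1-t)}{(1-q)\,t}=\frac{1-q^k}{1-q}\,t^{k-1}+\frac{q^k-q^m}{1-q}\,t^k.\qedhere
\]
\end{proof}

\subsection{Expansion into rectangular words}
For $m\geq n$, the following statement is~\cite[Theorem 3.3]{NT}.

\begin{theorem}
\label{th:expansion}
For every word $w$ of type $(m,n)$ there are $h_0,\dots,h_n\in\bZ[q]$ such that both
\begin{equation}
\label{eq:both}
\qfact{m}\;w=\sum_{k=0}^nh_k\,\sfe^k\sfn^m\sfe^{n-k}\ \text{ in }\pathalg
\qquad\text{and}\qquad
F_w=\sum_{k=0}^nh_k\,\frac{t^k}{(t;q)_{m+1}}.
\end{equation}
If $m\geq n$, then $h_k=H_k^m(\lambda)$, where $\lambda$ is the partition of $w$.
\end{theorem}

\begin{proof}
We induct on the length of $w$, taking $h_0=1$ for the empty word. Otherwise, delete the first letter of $w$ to get a word $w'$. Let $h'_k$ be its coefficients, extended by zero outside their range.

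If $w=\sfe w'$, multiply the two identities for $w'$ on the left by $\sfe$ and by $t$ respectively. This gives \eqref{eq:both} with $h_k=h'_{k-1}$.

If $w=\sfn w'$, then $w'$ has type $(m-1,n)$. Multiply the first identity for $w'$ on the left by $\qint{m}\,\sfn$, and apply $\partial$ to the second. By Lemmas~\ref{lem:path} and~\ref{lem:series}, both results have the form \eqref{eq:both} with
\begin{equation}
\label{eq:recursion}
h_k=\qint{k+1}\,h'_{k+1}+\bigl(\qint{m}-\qint{k}\bigr)\,h'_k.
\end{equation}

The last assertion follows from Lemma~\ref{lem:coefficients} on comparing \eqref{eq:both} with \eqref{eq:hit}.
\end{proof}

\begin{example}
\label{ex:nenen}
Take $w=\msf{nenen}$, so that $\lambda=(2,1,0)\subseteq3\times2$. For the suffixes $\sfn$, $\msf{en}$, $\msf{nen}$, $\msf{enen}$, $\msf{nenen}$, the polynomial $\sum_kh_kt^k$ is successively
\[
1,\qquad t,\qquad 1+qt,\qquad t+qt^2,\qquad 1+2q(1+q)\,t+q^3t^2.
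\]
Therefore $\qint{3}\qint{2}\,\msf{nenen}=\msf{nnnee}+2q(1+q)\,\msf{ennne}+q^3\,\msf{eennn}$.
\end{example}

\section{Chromatic symmetric functions}
\label{sec:chromatic}

\subsection{Dyck graphs and abelian subpaths}
\label{sub:csf}
In a Dyck path $D$ of type $(N,N)$, label the north steps $1,\dots,N$ from left to right, and do the same for the east steps. The Dyck condition says that north step $u$ precedes east step $u$ for each $u$. The graph of $D$ has vertices $1,\dots,N$, and $u<v$ are adjacent when north step $v$ precedes east step $u$.

Let $f(a,b)$ equal $q$, $0$ or $1$ according as $a<b$, $a=b$ or $a>b$. The chromatic quasisymmetric function, which counts proper colorings by ascents, is
\[
X_D=\sum_{\kappa}x_{\kappa(1)}\cdots x_{\kappa(N)}\prod_{\text{edges }\{u<v\}}f\bigl(\kappa(u),\kappa(v)\bigr),
\]
where $\kappa$ runs over all maps $\{1,\dots,N\}\to\bZ_{>0}$.

\begin{definition}
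\label{def:abelian}
Let $D=UVW$, and let $I$ and $J$ be the sets of labels of the east steps and of the north steps of $V$, respectively. The subpath $V$ is \emph{abelian} if
\begin{enumerate}
\item[(a)] the north steps labeled by $I$ are consecutive letters of $U$, and
\item[(b)] the east steps labeled by $J$ are consecutive letters of $W$.
\end{enumerate}
\end{definition}

Thus $I$ and $J$ are disjoint cliques, with $I$ preceding $J$, and the vertices within either clique have the same neighbors outside $I\cup J$. The word $V$ records the edges between $I$ and $J$. Any rearrangement of its letters gives again an abelian subpath of a Dyck path. Remark~\ref{rem:hypothesis} compares this definition with the wording of~\cite{NT}.

\subsection{The modular law}
The law is known~\cite{GP,OS,Lee}, and the proof below is a version of the usual exchange of two colors.

\begin{proposition}
\label{prop:modular}
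Let $V$ be an abelian subpath of $UVW$ of type $(m,n)$. Then $w\mapsto X_{UwW}$ extends to a well-defined linear map on $\pathalg_{m,n}$.
\end{proposition}

\begin{proof}
We must check that the map respects \eqref{eq:mod_e} and \eqref{eq:mod_n} applied to any three consecutive letters of $w$. We index $X$ by these three letters only.

For \eqref{eq:mod_e}, let $u,u+1\in I$ and $v\in J$ be their labels, and let $G$ be the graph obtained with $\msf{een}$. Passing to $\msf{ene}$ adds the edge $\{u+1,v\}$, and passing on to $\msf{nee}$ adds $\{u,v\}$ as well. In the path of $G$ the east steps $u,u+1$ are consecutive, and by (a) so are the north steps $u,u+1$. Hence $u$ and $u+1$ are adjacent in $G$ and have the same other neighbors. Writing $a,b,c$ for the colors of $u,u+1,v$, we get
\begin{multline}
\label{eq:difference}
X_{\msf{nee}}-(1+q)X_{\msf{ene}}+qX_{\msf{een}}\\
=\sum_\kappa R(\kappa)\,f(a,b)\bigl(f(a,c)f(b,c)-(1+q)f(b,c)+q\bigr).
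\end{multline}
Here $R(\kappa)$ collects the monomial and the factors from the edges of $G$ other than $\{u,u+1\}$, so it is unchanged when $a$ and $b$ are exchanged.

Terms with $a=b$ vanish. Pair each term with $a<b$ with the one obtained by exchanging $a$ and $b$, and put $\alpha=f(a,c)$ and $\beta=f(b,c)$. The pair contributes $R(\kappa)$ times
\[
q\bigl(\alpha\beta-(1+q)\beta+q\bigr)+\bigl(\alpha\beta-(1+q)\alpha+q\bigr)=(1+q)(\alpha-q)(\beta-1).
\]
This is zero: either $a<c$ and $\alpha=q$, or $c\leq a<b$ and $\beta=1$.

For \eqref{eq:mod_n}, let the labels be $u\in I$ and $v,v+1\in J$, and let $G$ be the graph obtained with $\msf{enn}$. The edges added are first $\{u,v\}$ and then $\{u,v+1\}$. By (b), the vertices $v$ and $v+1$ are adjacent in $G$ and have the same other neighbors. If $a,b,c$ now denote the colors of $v+1,v,u$, then $X_{\msf{nne}}-(1+q)X_{\msf{nen}}+qX_{\msf{enn}}$ is the sum in \eqref{eq:difference} with the two arguments of each displayed $f$ interchanged. The same cancellation applies, with the order of the colors reversed.
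\end{proof}

\subsection{Guay-Paquet's formula}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $w=V$ in Theorem~\ref{th:expansion}, apply the map of Proposition~\ref{prop:modular} to the first identity in \eqref{eq:both}, and divide by $\qfact{m}$. The coefficient of $X_{U\sfe^k\sfn^m\sfe^{n-k}W}$ is
\[
\frac{H_k^m(\lambda)}{\qfact{m}}=\frac{H_k^{m,n}(\lambda)}{\qint{m}\qint{m-1}\cdots\qint{m-n+1}}.\qedhere
\]
\end{proof}

\begin{remark}
\label{rem:hypothesis}
The only property of the pair $(U,W)$ used here, or in~\cite{NT}, is the conclusion of Proposition~\ref{prop:modular}. The two proofs therefore have the same scope.

The description of abelian rectangles in~\cite[Section 4.2]{NT} mentions only that $I$ precedes $J$ and that $\{\min I,\min J-1\}$ and $\{\max I+1,\max J\}$ are edges. The consecutiveness in (a) and (b) enters there implicitly, as the hypothesis of the modular law (see~\cite[Definition 2.1]{AN}), and it cannot be dropped. Indeed, $U=\msf{nn}$, $V=\msf{nen}$, $W=\msf{eenee}$ satisfy the edge conditions with $I=\{1\}$ and $J=\{3,4\}$, but violate (b). The formula would read
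\[
(1+q)X_{U\msf{nen}W}=X_{U\msf{nne}W}+qX_{U\msf{enn}W}.
\]
The first two graphs are covered by the cliques $\{1,2,3\}$ and $\{4,5\}$, whereas $\{1,3,5\}$ is independent in the third. So $x_1^3x_2x_3$ occurs in the last term only, and the identity fails.
\end{remark}

\end{document}
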